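\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[top=2cm,bottom=3cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathbb{H}}
\newcommand{\lift}[1]{\widetilde{#1}}
\DeclareMathOperator{\diam}{diam}

\title{Counting Delaunay Flips on Hyperbolic Surfaces without Counting Simple Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Despr\'e, Schlenker and Teillaud proved that Delaunay flips turn any geometric triangulation of a flat torus or a closed hyperbolic surface into a Delaunay triangulation, so that the geometric flip graph is connected, and they bounded the number of flips. In genus $g\geq2$, their bound has degree $6g-4$ in the diameter of the input and comes from Dehn--Thurston coordinates. We give a short elementary proof of these results, in which a pigeonhole argument replaces the theory of simple curves. It also lowers the degree to $2$ in every genus.
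\end{abstract}

\section{Introduction}

Throughout this paper, $(M,h)$ is a flat torus or a closed oriented hyperbolic surface, and $g$ is its genus. A triangulation of $M$ is \emph{geometric} if its edges are geodesic segments with disjoint interiors. Loops and multiple edges are allowed, and an edge may be much longer than the diameter of $M$.

In the Euclidean plane, Lawson's algorithm~\cite{Law} reaches a Delaunay triangulation of $n$ points after $O(n^2)$ flips, and this order cannot be improved~\cite{HNU}. On a surface, a finite set of points may carry infinitely many geometric triangulations~\cite{DST}, and a bound has to involve the geometry of the input.

\begin{definition}
Let $V\subset M$ be a set of $n\geq1$ points. The \emph{geometric flip graph} of $(M,h,V)$ has one node for each geometric triangulation with vertex set $V$, and one arc for each pair of them that differ by a flip.
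\end{definition}

Despr\'e, Schlenker and Teillaud~\cite{DST} showed that this graph is connected. They also showed that a geometric triangulation $T$ is joined to a Delaunay triangulation by at most $C_h\Delta(T)^2n^2$ flips on a torus, and by at most $C_h\Delta(T)^{6g-4}n^2$ flips on a hyperbolic surface. Here $\Delta(T)$ is the least diameter of a fundamental domain made of lifted triangles of $T$, and $C_h$ stands for a constant that depends only on $(M,h)$. The difficult part is the hyperbolic bound. It is obtained by counting all simple geodesic paths of bounded length, using a pants decomposition, the Dehn--Thurston classification of simple curves~\cite{FLP}, and an extension of its normal forms to paths.

Delecroix, Despr\'e, Lanuel, Parlier and Teillaud~\cite{DDLPT} recently made that count explicit, with the same coordinates and the same exponent. Experiments in genus two suggest that the bound is far too large~\cite{DDKT}. For flat tori, Dubois~\cite{Dub} obtained a tight bound, linear in the length $\Lambda(T)$ of the longest edge of $T$. We use his parameter.

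We prove the following, for flat tori and hyperbolic surfaces alike, and with no genericity assumption on $V$.
\begin{itemize}
\item Delaunay flips, performed in any order, lead from any geometric triangulation $T$ to a Delaunay triangulation, and the geometric flip graph is connected (Theorem~\ref{th:flip} and Corollary~\ref{cor:connected}).
\item The number of these flips is at most $C_h(1+\Lambda(T))^2n^2$ (Theorem~\ref{th:bound}). This implies both bounds of~\cite{DST} (Corollary~\ref{cor:dst}).
\end{itemize}

The outline is that of~\cite{DST}: a lifted polyhedral surface moves monotonically, so edges never return and have bounded length, and it remains to count them. The lifting is classical~\cite{ES}; see~\cite{DeB,Lut} for hyperbolic versions. What is new is the count on hyperbolic surfaces, which considers only the edges that the algorithm produces. Two edges that leave a vertex together and then separate form a \emph{fork}. Two forks that separate at the same place but have different origins must cross, and monotonicity then says that the later one cannot be much longer. The pigeonhole principle does the rest. Describing a geodesic by the tiles that it crosses is a standard device~\cite{BS}, and forks are analogous to the special factors used to count words~\cite{Cas}. Beyond textbook geometry, the proof uses no outside result.

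\section{Background and notation}

\subsection{Surfaces}\label{sec:surfaces}
We write $M=X/\Gamma$, where $X$ is $\R^2$ or $\Hm^2$, with distance $d$, and $\Gamma$ is a discrete group of orientation-preserving isometries acting freely. Two facts about the orbits of $\Gamma$ will be used.

First, every point of $X$ lies within distance $\diam M$ of every orbit. Second, distinct points of an orbit are at distance at least $\sigma$, the systole of $M$. The open balls of radius $\sigma/2$ around them are therefore disjoint. Comparing areas gives the \emph{packing bound}: the number of points of an orbit in a ball of radius $r$ is bounded in terms of $r$ and $h$. In the flat case it is at most $(1+2r/\sigma)^2$.

\subsection{Charts and disks}\label{sec:charts}
The \emph{chart centered at} $x\in X$ is $\R^2$ with origin $x$ in the flat case, and the Klein disk with center $x$ in the hyperbolic case. Geodesics are straight in a chart. We equip the chart with the function
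\[
q(y)=\psi(d(x,y)),\qquad\text{where}\quad
\psi(r)=\begin{cases} r^2 & \text{if } X=\R^2,\\ -1/\cosh r & \text{if } X=\Hm^2.\end{cases}
\]
The function $\psi$ is increasing. In the Klein disk, $|y|=\tanh d(x,y)$, so $q(y)=-\sqrt{1-|y|^2}$. Thus $q$ is strictly convex in both cases.

For a triangle $t$, let $\phi_t$ be the affine function that agrees with $q$ at the vertices of $t$. The convex open set $\{q<\phi_t\}$ is the \emph{circumdisk} of $t$, and it does not depend on the chart. In $\R^2$ it is the usual one. In $\Hm^2$, dividing by $\sqrt{1-|y|^2}$ puts it in the form $\{\lambda<1\}$, for a linear form $\lambda$ on the hyperboloid model. So it is the convex side of the circle, horocycle or hypercycle through the vertices of $t$. In the last two cases it contains arbitrarily large balls.

\subsection{Triangulations on surfaces}
A geometric triangulation $T$ with vertex set $V$ lifts to a locally finite, $\Gamma$-invariant triangulation $\lift T$ of $X$ by geodesic triangles. Its vertex set is the preimage $\lift V$ of $V$. An open disk is \emph{empty} if it contains no point of $\lift V$. By the remarks above, an empty circumdisk is a metric disk of radius at most $\diam M$.

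\begin{definition}
A geometric triangulation $T$ is \emph{Delaunay} if all triangles of $\lift T$ have empty circumdisks.
\end{definition}

\begin{definition}\label{def:flip}
Let $ab$ be a lift of an edge $e$ of $T$, and let $abc$ and $bac'$ be the triangles of $\lift T$ on its two sides. The \emph{flip} of $e$ replaces $ab$ by $cc'$, and does the same in all translates by $\Gamma$. It is a \emph{Delaunay flip} if $c'$ lies in the (open) circumdisk of $abc$.
\end{definition}

The affine function $\phi_{abc}-\phi_{bac'}$ vanishes on $ab$, so it is positive at $c'$ if and only if it is negative at $c$. The condition is therefore symmetric in $c$ and $c'$.

Given a chart, we denote by $q_T$ the continuous function on $X$ that equals $\phi_t$ on each triangle $t$ of $\lift T$. Along an edge, $q_T$ interpolates the values of $q$ at the two endpoints, so it depends only on that edge.

\section{Delaunay triangulations of surfaces}

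The next statement is classical (see, e.g.,~\cite{DeB}). We include a proof, which also takes care of cocircular points.

\begin{proposition}\label{pr:delaunay}
Every finite nonempty set $V\subset M$ is the vertex set of a Delaunay triangulation, whose lifted triangles have diameter at most $2\diam M$. Any two Delaunay triangulations of $V$ are joined by a path in the geometric flip graph.
\end{proposition}

\begin{proof}
If an empty disk has at least three points of $\lift V$ on its boundary, call their convex hull a \emph{cell}. Cells have diameter at most $2\diam M$ and form a locally finite family of convex polygons. Let $\{q<\phi\}$ and $\{q<\phi'\}$ be the disks of two distinct cells. Looking at the vertices, we see that $\phi\geq\phi'$ on the first cell and $\phi\leq\phi'$ on the second, and that the two cells have the same vertices on the line $\phi=\phi'$. So they can only meet in a common vertex or side.

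The centers of these disks are the vertices of the Voronoi diagram of $\lift V$, whose regions are compact polygons. Hence cells exist, and each side of a cell, being dual to a bounded Voronoi edge, belongs to a second cell. The union of the cells is thus closed and has no boundary point outside the discrete set $\lift V$, so it is all of $X$.

An element of $\Gamma$ that preserves a cell fixes the center of its disk, and is trivial. The Delaunay triangulations are therefore obtained by triangulating one cell in each orbit, in an arbitrary way, by diagonals. Finally, any triangulation of a convex polygon can be turned into the fan at a chosen vertex, by flips that increase the degree of this vertex. If no cell has more than three vertices, the Delaunay triangulation is unique.
\end{proof}

\section{The flip algorithm}

Starting from a geometric triangulation $T_0=T$, the flip algorithm performs Delaunay flips, chosen arbitrarily, for as long as there is one. We denote the successive triangulations by $T_0,T_1,\dots$ and write $\Lambda=\Lambda(T)$.

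\begin{lemma}\label{lm:flip}
A Delaunay flip transforms a geometric triangulation $T$ into a geometric triangulation $T'$. In every chart $q_{T'}\leq q_T$, and the inequality is strict in the interior of each lift of the removed edge.
\end{lemma}

\begin{proof}
We use the notation of Definition~\ref{def:flip}. The segment $cc'$ crosses the line $ab$ at a point of the open circumdisk of $abc$, because $q-\phi_{abc}$ is convex, zero at $c$ and negative at $c'$. This disk meets the line $ab$ in the open segment $ab$. So the quadrilateral $acbc'$ is strictly convex.

An element of $\Gamma$ taking $abc$ to $bac'$ would preserve the cyclic order of the vertices, so it would fix $a$, fix $b$, or exchange them and fix their midpoint. This is impossible. The translates of the quadrilateral thus have disjoint interiors, and $T'$ is geometric.

Both $\phi_{abc}$ and $\phi_{bac'}$ are at least $q$ at the four vertices. Hence they are at least $q_{T'}$ on the quadrilateral, and $q_{T'}\leq q_T$. At an interior point of $ab$, the vertex $c'$ has positive barycentric weight in the new triangles, and $q(c')<\phi_{abc}(c')$. So the inequality is strict there.
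\end{proof}

\begin{lemma}\label{lm:length}
An edge removed by the algorithm never reappears, and no edge of any $T_j$ is longer than $2\Lambda$.
\end{lemma}

\begin{proof}
The first claim follows from the strict inequality in Lemma~\ref{lm:flip}. For the second, take the chart centered at the midpoint $x$ of an edge of $\lift{T_j}$ of length $\ell$. The vertices of a triangle of $\lift{T_0}$ containing $x$ are within distance $\Lambda$ of $x$. Therefore $\psi(\ell/2)=q_{T_j}(x)\leq q_{T_0}(x)\leq\psi(\Lambda)$.
\end{proof}

\begin{theorem}\label{th:flip}
On a flat torus or a closed hyperbolic surface, the flip algorithm stops after finitely many flips, at a Delaunay triangulation.
\end{theorem}

\begin{proof}
By the packing bound, only finitely many geodesic segments of length at most $2\Lambda$ have their endpoints in $V$. So the algorithm stops, by Lemma~\ref{lm:length}. Let $T'$ be its output. Since no Delaunay flip is available, $q_{T'}$ is convex across every edge. It is then convex along every segment that avoids the vertices, and thus convex by continuity. It follows that $\phi_t\leq q_{T'}$ on $X$ for each triangle $t$ of $\lift{T'}$. On $\lift V$ this reads $\phi_t\leq q$, which means that the circumdisk of $t$ is empty.
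\end{proof}

Together with Proposition~\ref{pr:delaunay}, this gives:

\begin{corollary}\label{cor:connected}
The geometric flip graph of $(M,h,V)$ is connected.
\end{corollary}

\section{Algorithm analysis}

Fix a run of the algorithm. In this section, an \emph{edge} is an oriented edge of one of the $T_j$, and its \emph{date} is the least such $j$. By Lemma~\ref{lm:length}, the number of flips is at most the number of edges. Fix also a lift $\lift u$ of each $u\in V$. An edge from $u$ to $v$ has a unique lift of the form $[\lift u,\gamma\lift v]$, with $\gamma\in\Gamma$.

\subsection*{Flat tori}
The point $\gamma\lift v$ is within distance $2\Lambda$ of $\lift u$. By the packing bound, there are at most $(1+4\Lambda/\sigma)^2$ edges from $u$ to $v$.

\subsection*{Hyperbolic surfaces}
Here the packing bound is exponential in $\Lambda$, and we use monotonicity once more.

\begin{lemma}\label{lm:cross}
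Let $e$ and $e'$ be lifted edges with a common point $x$, the date of $e$ being at most that of $e'$. Let $p$ be an endpoint of $e$, and let $p'$ be an endpoint of $e'$ nearest to $x$. Then $d(p',x)\leq d(p,x)+1$.
\end{lemma}

\begin{proof}
Let $i\leq j$ be the two dates, and take the chart centered at $x$. Put $s=d(p,x)$ and $s'=d(p',x)$, and let $r$ be the distance from $x$ to the other endpoint of $e$. The endpoints of $e$ have abscissae $-\tanh s$ and $\tanh r$ along $e$, so linear interpolation gives
\[
-q_{T_i}(x)=\frac{\sinh r+\sinh s}{\sinh(r+s)}
=\frac{\cosh\frac{r-s}{2}}{\cosh\left(\frac{r-s}{2}+s\right)}\geq \exp(-s).
\]
On the other hand, $-q_{T_j}(x)\leq 1/\cosh s'\leq2\exp(-s')$. Since $q_{T_j}\leq q_{T_i}$, we get $s'\leq s+\log2$.
\end{proof}

Fix an integer $D\geq2\diam M$. For each $u\in V$, choose a Delaunay triangulation with the single vertex $u$ (Proposition~\ref{pr:delaunay}), and call its lifted triangles \emph{$u$-tiles}. They have diameter at most $D$ and their vertices form one orbit. By the packing bound, there is an integer $N$, depending only on $h$, such that
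\begin{equation}\label{eq:N}
\text{a ball of radius $6D$ contains at most $N$ points of an orbit and meets at most $N$ $u$-tiles.}
\end{equation}
A \emph{corner} is a $u$-tile together with one of its vertices, and the \emph{type} of a corner is its $\Gamma$-orbit. Each type has a representative at $\lift u$, so there are at most $N$ types for each $u$.

Fix an integer $R>D$. Until the end of the proof of Proposition~\ref{pr:count}, we only consider edges whose length is in $[2R,2R+2)$. Lift such an edge, starting at $u$, from $\lift u$. It is longer than $D$ and has no lift of $u$ in its interior, so it crosses the sides of the $u$-tiles transversally. Its \emph{itinerary} is the sequence of $u$-tiles that it traverses, up to and including the first one that is not contained in the open ball $B(\lift u,R)$. By this stopping rule, no itinerary is a proper prefix of another.

\begin{definition}
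Two edges starting at $u$ form a \emph{fork} $F$ if their itineraries agree up to a tile $t$ and continue with different tiles. They enter $t$ through the same side and leave it through the two other sides, which share a vertex $w$. The \emph{arms} of $F$ are the initial segments of the two lifts, from $\lift u$ to the points where they leave $t$. The \emph{type} of $F$ is that of the corner $(t,w)$, and its \emph{length} is $|F|=d(\lift u,w)$.
\end{definition}

As $t$ is not the last tile of the itineraries, it lies in $B(\lift u,R)$. So $|F|<R$, and each arm lies in the first half of its edge.

\begin{lemma}\label{lm:fork}
Let $F$ and $F'$ be forks of the same type, such that the dates of the edges of $F$ are at most those of the edges of $F'$. Then $|F'|\leq|F|+3D$.
\end{lemma}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.95]
\fill[black!12] (2,0.5) -- (7.125,0.88) -- (8.5,0) -- (7.75,-0.48) -- cycle;
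\draw (6,1.6) -- (8.5,0) -- (6,-1.6) -- cycle;
\draw[thick] (7.125,0.88) -- (2,0.5) -- (7.75,-0.48);
\draw[thick,dashed] (7.875,0.4) -- (0,-1.2) -- (7,-0.96);
\fill (2,0.5) circle (1.6pt) node[left] {$p$};
\fill (0,-1.2) circle (1.6pt) node[left] {$p'$};
\fill (8.5,0) circle (1.6pt) node[right] {$w$};
\fill (7.125,0.88) circle (1.3pt) node[above right] {$a$};
\fill (7.75,-0.48) circle (1.3pt) node[below right] {$b$};
\fill (7.875,0.4) circle (1.3pt) node[above right] {$a'$};
\fill (5.463,-0.09) circle (1.3pt) node[below] {$x$};
\node at (4.8,0.35) {$Q$};
\node at (6.22,1.12) {$t$};
\end{tikzpicture}
\caption{Two forks at the same corner. The arm ending at $a'$ has to leave the shaded region $Q$ in order to reach $p'$.}
\label{fig:fork}
\end{figure}

\begin{proof}
Translate $F'$ by an element of $\Gamma$ so that the two forks have the same corner $(t,w)$. Let $p$ and $p'$ be their origins, which are lifts of $u$. If $p=p'$ then $|F|=|F'|$, so assume that $p\neq p'$.

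We claim that an arm of $F$ meets an arm of $F'$ (Figure~\ref{fig:fork}). Let $[p,a]$ and $[p,b]$ be the arms of $F$, and let $[p',a']$ be the arm of $F'$ that ends on the same side of $t$ as $[p,a]$. The claim is symmetric in $F$ and $F'$ and is clear if $a=a'$, so we may suppose that $a'$ is strictly between $a$ and $w$. Consider the quadrilateral $Q=pawb$. It consists of the parts lying between the two arms of the tiles that they traverse. In each tile other than the first and the last, the two arms cut off the same vertex, so the only lifts of $u$ in $Q$ are $p$ and $w$. The arm $[p',a']$ enters $t$ through the side opposite to $w$. Hence $p'\neq w$, so that $p'\notin Q$, and this arm meets the two other sides of $t$ only at $a'$. Followed backwards from $a'$, it starts inside $Q$ and ends outside. It must therefore meet $[p,a]$ or $[p,b]$, which proves the claim.

Let $x$ be a point common to an arm $[p,c]$ of $F$ and an arm of $F'$. Since arms lie in first halves, Lemma~\ref{lm:cross} gives $d(p',x)\leq d(p,x)+1$. As $d(c,w)\leq D$, we obtain
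\[
|F'|\leq d(p',x)+d(x,c)+D\leq d(p,c)+1+D\leq|F|+2D+1\leq|F|+3D.\qedhere
\]
\end{proof}

\begin{lemma}\label{lm:tree}
Let $K=N2^{N^2}$. If a set of edges starting at $u$ has more than $K$ distinct itineraries, then it contains two forks of the same type whose lengths differ by at least $4D$.
\end{lemma}

\begin{proof}
The itineraries are the leaves of the tree formed by their prefixes. In this tree there are at most $N$ choices for the first tile. After that there are at most two choices at each step, and there are two only at a fork. Since there are more than $N2^{N^2}$ leaves, some edge $e$ takes part in forks at more than $N^2$ different tiles. More than $N$ of these forks have the same type. Suppose that their lengths all lie in an interval $[s,s+4D]$. Then $e$ meets their tiles at distances from $\lift u$ that lie in $[s-D,s+5D]$. All these tiles thus meet one ball of radius $3D$, contrary to~\eqref{eq:N}.
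\end{proof}

\begin{proposition}\label{pr:count}
For all $u,v\in V$, at most $(2NR+1)(NK^2+1)$ edges from $u$ to $v$ have their length in $[2R,2R+2)$.
\end{proposition}

\begin{proof}
Such an edge has an itinerary at $u$ and, once reversed, an itinerary at $v$. We first check that at most $N$ edges share a given pair of itineraries. An edge enters the last tile of its itinerary at a distance between $R-D$ and $R$ from its origin, so that tile is contained in the ball of radius $2D+1\leq3D$ around the midpoint. Choose points $z$ and $z'$ in the last tiles of the two given itineraries. If $[\lift u,\gamma\lift v]$ has these itineraries, then $z$ and $\gamma z'$ are both within $3D$ of its midpoint. So $d(z,\gamma z')\leq6D$, and~\eqref{eq:N} leaves at most $N$ choices for $\gamma$.

Now sort the edges by date, breaking ties arbitrarily. Cut the list into blocks of $NK^2+1$ consecutive edges, and set aside the incomplete block at the end, if there is one. Each block has more than $K^2$ pairs of itineraries, hence more than $K$ itineraries at one of the two ends $u$ and $v$. At that end, Lemma~\ref{lm:tree} provides a \emph{short} and a \emph{long} fork of the same type, whose lengths differ by at least $4D$. Label the block with the end, the type, and the integer part of the length of the short fork. There are at most $2NR$ labels.

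No two blocks have the same label. Otherwise, the short fork $F$ of the earlier block and the long fork $F'$ of the later block would satisfy $|F'|>|F|-1+4D\geq|F|+3D$, contrary to Lemma~\ref{lm:fork}. So there are at most $2NR$ complete blocks.
\end{proof}

\begin{theorem}\label{th:bound}
Let $T$ be a geometric triangulation with $n$ vertices of a flat torus or a closed hyperbolic surface $(M,h)$. Every run of the flip algorithm on $T$ reaches a Delaunay triangulation after at most $C_h(1+\Lambda(T))^2n^2$ flips.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:flip} and Lemma~\ref{lm:length}, it is enough to show that there are at most $C_h(1+\Lambda)^2$ edges from $u$ to $v$, for each of the $n^2$ pairs $(u,v)$. The flat case was settled above. In the hyperbolic case, at most $N$ of these edges are shorter than $2D+2$, by~\eqref{eq:N}. Each of the others has its length in $[2R,2R+2)$ for an integer $R$ with $D<R\leq\Lambda$. Summing the bound of Proposition~\ref{pr:count} over these values of $R$ gives the result.
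\end{proof}

\begin{corollary}\label{cor:dst}
The number of flips is at most $C_h\Delta(T)^2n^2$. In particular, on a hyperbolic surface it is at most $C_h\Delta(T)^{6g-4}n^2$.
\end{corollary}

\begin{proof}
A fundamental domain made of lifted triangles contains a lift of each triangle and projects onto $M$. So $\Delta(T)\geq\Lambda(T)$ and $\Delta(T)\geq\diam M$. It follows that $1+\Lambda(T)\leq(1+1/\diam M)\,\Delta(T)$, and that $\Delta(T)^2\leq(\diam M)^{6-6g}\Delta(T)^{6g-4}$.
\end{proof}

We have made no attempt to optimize $C_h$. We do not know whether the dependence on $\Lambda(T)$ can be made linear on hyperbolic surfaces, as it can on flat tori~\cite{Dub}.

\end{document}
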